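\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\be#1\ee{\begin{equation}#1\end{equation}}
\def\eps{\varepsilon}
\def\ed#1{{\mathbf 1}_{\{#1\}}}
\def\Var{\mathrm{Var}\,}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\SS{\mathcal S}
\def\tv{\tilde v}
\def\tW{\widetilde W}

\title{Buffer Overflow for Telecom Processes:\\ Exact Asymptotics in All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the overflow probability for a buffer fed by a Poisson Telecom process with unit resource, when intensity, capacity and buffer size vary in any way that makes overflow rare. The same formulas hold for the infinite source Poisson model on long time scales. They cover the critical (zero drift) capacities and the whole range between the large buffer and the many sources limits.
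\end{abstract}

{\bf AMS Subject Classification:}\ Primary: 60F10. Secondary: 60K25, 60G70, 60E07.

{\bf Keywords:}\ overflow probability, Telecom process, $M/G/\infty$ input, fluid queue, Pickands constant.

\section{Introduction: Telecom processes and overflow}

\subsection{A service system with a buffer}

A \emph{session} is a pair $(s,u)\in\R\times\R_+$. It is active on the time interval $[s,s+u]$ and brings work at unit rate while active. The sessions form a Poisson random measure $N$ with intensity
\[
   \mu(ds,du)=\lambda\,ds\,\nu(du).
\]
We fix $\gamma\in(1,2)$, write $\alpha:=\gamma-1$, and treat two choices of $\nu$ together:
\begin{itemize}
\item[(M)] $\nu$ is the law of a variable $U>0$ with $\P(U>u)\sim c_U u^{-\gamma}$ as $u\to\infty$;
\item[(T)] $\nu(du)=u^{-\gamma-1}du$.
\end{itemize}
The centered integral workload is the continuous version of
\[
   Y(t):=\int \ell_t\, d(N-\mu),\qquad \ell_t(s,u):=\big|[s,s+u]\cap[0,t]\big|.
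\]
Case (M) is the infinite source Poisson model, also called $M/G/\infty$ input. In case (T), $Y$ is the Poisson Telecom process with unit resource. It is the scaling limit of (M) that lies between the stable L\'evy and the fractional Brownian limits, see \cite{GK,KT,MRRS}.

Suppose that the work enters a buffer drained at a rate which exceeds the mean input rate by $c>0$. We call $c$ the \emph{spare capacity}. The stationary buffer content is distributed as $\sup_{t\ge0}(Y(t)-ct)$. Our subject is the \emph{overflow probability}
\[
   \psi=\psi(\lambda,c,x):=\P\Big(\sup_{t\ge0}\,(Y(t)-ct)>x\Big).
\]

\subsection{Known asymptotics}

Lifshits and Nikitin \cite{LN1,LN2} studied large deviations of $Y(t)$ at a single time, allowing random resources. In \cite{LN1} a deviation is produced by the least sufficient number of long sessions. Two situations are left aside there: the borderline between two such numbers, and deviations produced by unboundedly many sessions. Both arise for $\psi$, which involves all times at once.

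The probability $\psi$ has been studied in several separate limits.

\emph{Large buffer:} $x\to\infty$ with $\lambda,c$ fixed. Exact asymptotics were found in \cite{JL,RS} when one long session suffices, and by Borst and Zwart \cite{BZ} when several are needed; see also \cite{LM2}. These results rest on the long sessions producing a strictly positive drift. For integer $c$ they can produce zero drift instead. This ``critical case'' is explicitly set aside in the companion study of on--off flows \cite[Section 3.3]{ZBM}.

\emph{Many sources:} $\lambda,c,x$ grow proportionally. Logarithmic asymptotics are given in \cite{Duf,Man}, and exact ones, in slotted time, in \cite{LM1}. For on--off flows it is shown in \cite{ZBM} that the many sources and large buffer limits do not commute at the level of exact asymptotics.

\emph{Heavy traffic and Gaussian models.} The limit $c\to0$ leads to a stable L\'evy input \cite{TM}. For fractional Brownian and other Gaussian inputs, exact asymptotics are found in \cite{HP,DM}.

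Here $\lambda$, $c$ and $x$ vary simultaneously, and we find $\psi$ up to a factor $1+o(1)$ whenever it tends to zero.

\section{Main results}

\subsection{When is overflow rare?}

Let
\[
   g(u):=\lambda\,\nu(u,\infty),\qquad G(t):=\int_t^\infty g(u)\,du,\qquad q:=G(x).
\]
Thus $G(t)$ is the mean number of sessions covering an interval of length $t$. All limits are taken along an arbitrary sequence of triples $(\lambda,c,x)$, with $\nu$ fixed, such that
\be\label{long}
    x/(1+c)\to\infty .
\ee
In case (T) this is no restriction, because the substitution $(\lambda,x)\mapsto(a^\alpha\lambda,ax)$ only changes the unit of time.

\begin{prop}\label{p:rare}
We have $\psi\to0$ if and only if
\be\label{rare}
    q=o(c+c^{2-\alpha}).
\ee
\end{prop}

Conditions \eqref{long} and \eqref{rare} are assumed in the four theorems below. Every sequence satisfying them has a subsequence lying in one of the four zones, so the list of regimes is complete.

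\subsection{Bounded spare capacity}

\subsubsection{Non-critical capacities}

Let $\mu_0(ds,du):=\alpha\gamma\,u^{-\gamma-1}ds\,du$. For $c\ge0$ and $n=\lfloor c\rfloor+1$ put
\be\label{K}
   K(c):=\frac1{n!}\,\mu_0^{\otimes n}\Big\{\sup_{t\ge0}\Big(\sum_{i=1}^n\ell_t(s_i,u_i)-ct\Big)>1\Big\}.
\ee

\begin{thm}\label{t:noncrit}
Let $c\to c_0<\infty$, where $c_0$ is not an integer. Then $0<K(c_0)<\infty$ and $\psi\sim K(c_0)\,q^{\lfloor c_0\rfloor+1}$.
\end{thm}

For fixed $\lambda$ and $c$ in case (M) this is due to Borst and Zwart \cite{BZ}. We include the uniform version because its short proof is needed for the next result.

\subsubsection{Critical capacities}

Let $\SS$ be the centered $\gamma$-stable L\'evy process with L\'evy measure $\alpha\gamma u^{-\gamma-1}du$ on $(0,\infty)$. Put
\[
   \tau_\rho:=\inf\{t:\SS(t)-\rho t>1\}\in(0,\infty],\qquad\rho\in\R.
\]
We write $\eps_\pm:=\max(\pm\eps,0)$, and ${\rm B}$ stands for the beta function.

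\begin{thm}\label{t:crit}
Let $c=k+\eps$, where $k\ge0$ is a fixed integer and $\eps\to0$.

{\rm (a)} If $k\alpha<1$ and $\eps/q\to\rho\in[-\infty,\infty]$, then
\[
  k!\,\psi\sim\begin{cases}
     q^k\,|\eps|^{k\alpha}, & \rho=-\infty,\\[2pt]
     q^{k\gamma}\ \E\,\tau_\rho^{-k\alpha}, & \rho\in\R,\\[2pt]
     \alpha\,{\rm B}(1-k\alpha,\alpha+k\alpha)\,q^{k+1}\eps^{k\alpha-1}, & \rho=+\infty.
  \end{cases}
\]

{\rm (b)} If $k\alpha=1$, then
\[
   k!\,\psi\sim \alpha\,q^{k+1}\log\frac1{q+|\eps|}+q^k\eps_- .
\]

{\rm (c)} If $k\alpha>1$, then
\[
   \psi\sim K(k)\,q^{k+1}+q^k\eps_-^{k\alpha}/k!\,.
\]
All constants in these formulas are positive and finite.
\end{thm}

For $k=0$ condition \eqref{rare} forces $\rho=+\infty$, and (a) gives the heavy traffic formula $\psi\sim q/c$.

\begin{rem}{\rm
Fix $\lambda$ and an integer capacity $c=k\ge1$. Then
\[
    \psi\sim{\rm const}\cdot x^{-\alpha\min(k\gamma,\,k+1)},\qquad x\to\infty,
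\]
with an extra factor $\log x$ if $k\alpha=1$. For $k\alpha<1$ the tail is therefore heavier than the count of $k+1$ sessions predicts. In terms of the service system, $k$ sessions of length about $x^\gamma$ cancel the drift, and the ordinary stable fluctuations of the other sessions fill the buffer. A similar competition of scenarios was found for a two-server queue by Blanchet and Murthy \cite{BM}.
}\end{rem}

\subsection{Large spare capacity}\label{ss:large}

Now let $c\to\infty$, so that unboundedly many sessions take part in an overflow. In case (M) we assume here that $U$ has a density $f_U$ for which $u^{\gamma+1}f_U(u)$ is bounded and tends to $\gamma c_U$, and that $f_U^{(i)}(u)=O(u^{-\gamma-1-i})$, $i=1,2$, as $u\to\infty$. The results are expressed through
\be\label{Lambda}
   \Lambda(t,\theta):=\log\E e^{\theta Y(t)}=\theta^2\int_0^t(t-u)e^{\theta u}G(u)\,du .
\ee

\subsubsection{The saddle point zone}

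Let $X$ be a continuous centered Gaussian process on $\R$ with stationary increments and $\Var X(h)=v(|h|)$. Its generalized Pickands constant, in the form of \cite{DY,DEH}, is
\[
   \HH(v):=\E\,\frac{\sup_h e^{X(h)-v(|h|)/2}}{\int_\R e^{X(h)-v(|h|)/2}\,dh}\,.
\]

\begin{thm}\label{t:saddle}
Let $c\to\infty$ and $\log(1/q)\le c^{3/10}$. Then, eventually, the function
\[
   I(t):=\max_{\theta>0}\,[\theta(x+ct)-\Lambda(t,\theta)]
\]
has a unique minimum point $t_*$ on $[x/c,\infty)$. Let $\theta_*$ be the corresponding maximizer and $\sigma_*^2:=\partial_\theta^2\Lambda(t_*,\theta_*)$. Then
\[
   \psi\sim\frac{\HH(v)}{\theta_*\sigma_*\sqrt{I''(t_*)}}\ e^{-I(t_*)},
   \qquad v(h):=\theta_*^2\Big(\Var Y(h)+\frac{x}{t_*}\,h^2\Big).
\]
\end{thm}

\begin{rem}{\rm
In case (T) the process $X$ is the sum of a fractional Brownian motion with index $1-\alpha/2$ and an independent random line. When the first summand dominates, $\HH(v)$ is equivalent to a rescaled classical Pickands constant, as in \cite{HP}. When the second one dominates, $\HH(v)\sim\theta_*\sqrt{x/(2\pi t_*)}$. The random line has no counterpart in the Gaussian model. It comes from the long sessions that end just before the workload reaches its peak.
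}\end{rem}

\subsubsection{The lattice zone}

For smaller $q$ one has to keep track of the integer number of sessions. Let
\[
    p(b):=e^{-b}\,b^{\lfloor b\rfloor}/\lfloor b\rfloor!
\]
be the largest atom of the Poisson law with mean $b$.

\begin{thm}\label{t:lattice}
Let $c\to\infty$ and $\log(1/q)\ge c^{3/10}$. For integers $n\in(c,c+c^{3/4}]$ the equations
\be\label{saddle_n}
   n\,\partial_\theta\Lambda=(x+ct)\Lambda,\qquad n\,\partial_t\Lambda=c\,\theta\Lambda
\ee
have solutions with $t_n\sim x/(n-c)$ and $\theta_n\sim\alpha n/x$, uniformly in $n$. For any such solutions,
\be\label{lattice}
   \psi\sim\sum_{c<n\le c+c^{3/4}}p(n-c)\,\frac{\Lambda(t_n,\theta_n)^n}{n!}\,e^{-\theta_n(x+ct_n)}.
\ee
If $\log(1/q)\gg\sqrt c$, this simplifies to
\be\label{explicit}
   \psi\sim\sum_{c<n\le c+c^{3/4}}p(n-c)\,\frac{e^{2(n-c)}}{n!}\ G\Big(\frac{x}{n-c}\Big)^n .
\ee
\end{thm}

The exponent $3/10$ only marks a convenient place where one method of proof takes over from the other.

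\subsection{Concluding remark}

We treat unit resources only. For random resources, as in \cite{LN1}, the critical and lattice formulas should depend on the resource distribution near its upper edge. In case (M), condition \eqref{long} excludes buffers that fill within a bounded time. There the answer is no longer governed by the heavy tail of $U$.

\section{Proofs}

\subsection{Preliminaries}

We change the unit of time so that $x=1$. This preserves $\psi$, $c$, $q$ and all the assertions. Inequalities are understood to hold for sufficiently remote terms of the sequence, and we pass to subsequences freely. Constants $C$ may change from line to line.

By \eqref{long} there is $t_0=o(1/(1+c))$ such that
\be\label{reg}
\begin{aligned}
  &G(t)\le Cqt^{-\alpha},\quad g(t)\le Cqt^{-\gamma}&&\text{for all }t>0,\\
  &G(t)\sim qt^{-\alpha},\quad g(t)\sim\alpha qt^{-\gamma}&&\text{uniformly in }t\ge t_0.
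\end{aligned}
\ee
In the setting of Section \ref{ss:large}, the density $f:=-g'$ is compared with $\alpha\gamma qt^{-\gamma-1}$ in the same two ways, and $|f^{(i)}(t)|\le Cqt^{-\gamma-1-i}$ for $t\ge t_0$, $i=1,2$.

The sessions that are active at $t$ and older than $u$ have mass $G(u)$. Hence
\be\label{Lt}
  \partial_t\Lambda=\theta\int_{\text{active at }t}(e^{\theta\ell_t}-1)\,d\mu=\theta^2\int_0^te^{\theta u}G(u)\,du,
\ee
which gives \eqref{Lambda}. In particular,
\[
   t^2G(t)\le\Var Y(t)=2\int_0^t(t-u)G(u)\,du\le Cqt^{2-\alpha}.
\]
When $f$ exists, the $\mu$-distribution of $\ell_t$ on $(0,t]$ consists of two parts:
\be\label{laws}
\begin{aligned}
  &G(t)\delta_t(d\ell)+g(\ell)\,d\ell&&\text{from sessions active at }t,\\
  &\big(g(\ell)+(t-\ell)f(\ell)\big)\,d\ell&&\text{from sessions ending in }(0,t).
\end{aligned}
\ee

The first lemma is a version of the Newman--Wright inequality \cite{NW}.

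\begin{lem}\label{l:max}
Let $B$ be a set of sessions on which $\ell_t\le d$. Let $Y_B(s):=\int_B\ell_s\,d(N-\mu)$ and $\Var Y_B(t)\le\sigma^2$. Then for $y,\theta>0$
\[
  \P\big(\sup_{s\le t}Y_B(s)>y\big)\le e^{-\theta y}\,\E e^{\theta Y_B(t)},
\]
\[
  \P\big(\sup_{s\le t}|Y_B(s)|>y\big)\le2\min\Big\{\frac{\sigma^2}{y^2},\ \Big(\frac{e\sigma^2}{yd}\Big)^{y/d},\ \Big(1+\frac{yd}{\sigma^2}\Big)^{-y/(2d)}\Big\}.
\]
\end{lem}

\begin{proof}
Let $S_j$ be the values of $Y_B$, or of $-Y_B$, on a finite grid. Their increments are centered. They are associated by the Harris inequality for Poisson measures \cite{LP}. For a convex nondecreasing $F\ge0$ and $A_j:=\{\max_{i\le j}S_i>y\}$ we get
\[
  \E\big[F(S_{j+1})-F(S_j);A_j\big]\ge\E\big[F'(S_j)(S_{j+1}-S_j);A_j\big]\ge0 .
\]
Summation gives $F(y)\P(A_n)\le\E F(S_n)$. Take $F(y)=e^{\theta y}$ or $F(y)=y_+^2$ and refine the grid. The last two bounds follow by Bennett's optimization in $\theta$.
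\end{proof}

\begin{lem}\label{l:stable}
If $q\to0$ and $\eps/q\to\rho\in\R$, then for every $a>0$
\[
   \sup_{t\le a/q}(Y(t)-\eps t)\ \Rightarrow\ \sup_{t\le a}(\SS(t)-\rho t).
\]
\end{lem}

\begin{proof}
Let $\LL(t)$ be the compensated sum of the durations of the sessions starting in $[0,t]$. By \eqref{reg} the L\'evy processes $\LL(\cdot/q)$ converge to $\SS$ in the Skorokhod space. We have $Y(t)=\LL(t)+\zeta(0)-\zeta(t)$, where the stationary process $\zeta(t)\ge0$ is the total residual duration of the sessions active at $t$. Since $\int\min(1,u)g(u)du\le Cq$, we have $\zeta(0)\to0$ in probability. The upper bound follows from $Y\le\LL+\zeta(0)$. For the lower bound, restrict $qt$ to a fixed finite grid and then refine the grid.
\end{proof}

\subsection{A decomposition}

We separate large and small contributions, as in \cite{LN1}. Given $u_0>0$, call a session \emph{long} if $u>u_0$. Let $Y^\dag(t)$ be the sum of $\ell_t$ over the long sessions and $Y^\circ:=Y-Y^\dag$. The long sessions are independent of $Y^\circ$. By \eqref{reg},
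\be\label{split}
\begin{gathered}
  \mu\{\text{long sessions meeting }[0,t]\}\le Cq(t+u_0)u_0^{-\gamma},\\
  \Var Y^\circ(t)\le Cqt\,u_0^{1-\alpha},\qquad 0\le-\E Y^\circ(t)\le Cqt\,u_0^{-\alpha}.
\end{gathered}
\ee
Lemma \ref{l:max} applies to $Y^\circ-\E Y^\circ$ with $d=u_0$. For $y\le\min(t,u_0)$ we also have
\be\label{onejump}
   \P\big(\sup_{s\le t}Y^\circ(s)>y/2\big)+\P\big(\sup_{s\le t}Y(s)>y/2\big)\le Cqt\,y^{-\gamma}.
\ee
Indeed, either a session with $u>y$ meets $[0,t]$, or both processes are bounded above by $Y_B$ with $B=\{u\le y\}$, to which the bound $2\sigma^2/y^2$ of Lemma \ref{l:max} applies.

\subsection{Proof of Proposition \ref{p:rare}}

Overflow implies that $\sup_{s\le2^j/c}Y(s)>2^{j-1}$ for some $j\ge0$. For $c\le1$, \eqref{onejump} gives $\psi\le Cq/c$. For $c\ge1$, Lemma \ref{l:max} gives $\psi\le Cqc^{\alpha-2}$. So \eqref{rare} is sufficient.

Conversely, let $c+c^{2-\alpha}=O(q)$. If $q\to0$, then $\liminf\psi>0$ by Lemma \ref{l:stable}. If $q$ is bounded below, take $t=1/(1+c)$, so that $(1+c)^2=O(G(t))$. Overflow occurs when $Y(t)/t>1+2c$. The centered Poisson integral $Y(t)/t$ has jumps at most $1$ and variance at least $G(t)$. If $G(t)\to\infty$, the central limit theorem gives $\liminf\psi>0$. If $G(t)$ is bounded, so is $c$. Then $Y(t)/t$ is the sum of a Poisson variable with mean $G(t)\asymp1$ and an independent tight variable, and again $\liminf\psi>0$.
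\hfill$\Box$

\subsection{Proof of Theorem \ref{t:noncrit}}

The first two steps are valid for any $c_0\in[0,\infty)$. Put $k:=\lfloor c_0\rfloor$, $n:=k+1$ and $\tau:=\inf\{t:Y(t)-ct>1\}$. Note that $q\to0$.
\medskip

{\bf Bounded times.} Define $K_M$ by \eqref{K} with $c=c_0$ and the supremum restricted to $t\le M$. It is finite, since all $n$ sessions must meet $[0,M]$ and have $u_i>1$. Also $K_M\uparrow K(c_0)>0$ as $M\to\infty$.

Fix $M$ and a small $\eta>0$, and take $u_0:=\eta/(2n+2)$. By Lemma \ref{l:max} and \eqref{split}, outside an event of probability $O(q^{n+1})$ we have $|Y^\circ|\le\eta$ on $[0,M]$, and at most $n$ long sessions meet $[0,M]$. With fewer than $n$ of them, $Y^\dag(t)-ct\le o(1)$ on $[0,M]$. On the set of long sessions meeting $[0,M]$, the finite measures $\mu/q$ converge weakly to $\mu_0$. The supremum over $t\le M$ is continuous in the sessions and in $c$. Finally, replacing the level $1$ by $y$ turns $K_M$ into $y^{-n\alpha}K_{M/y}$. Letting $\eta\to0$ we obtain
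\be\label{short}
   K_M\le\liminf q^{-n}\P(\tau<M)\le\limsup q^{-n}\P(\tau<M)\le K_{2M}.
\ee

{\bf Large times.} For $T\ge1$ take $u_0:=\eta T/(2n+2)$. Let $\Omega_T$ be the event that $|Y^\circ|\le\eta T$ on $[0,2T]$ and at most $k$ long sessions meet $[0,2T]$. The same estimates give, uniformly in $T$,
\be\label{Omega}
    1-\P(\Omega_T)\le C_\eta\,G(T)^{k+1}.
\ee

{\bf Conclusion.} Let $c_0>k$ and $\eta<c_0-k$. Then $\tau\in[T,2T)$ is impossible on $\Omega_T$. Summing over dyadic $T$ gives $\P(M\le\tau<\infty)\le Cq^nM^{-\alpha}$. Together with \eqref{short}, this shows that $K(c_0)<\infty$ and proves the theorem.
\hfill$\Box$

\subsection{Proof of Theorem \ref{t:crit}}

We keep the preceding notation and compare $\tau$ with
\[
    \tau':=\inf\{t:Y(t)-\eps t>1\}.
\]
Below, $T$ and $M$ are powers of $2$, $T\ge M$, and $M$ is large depending on $\eta$. Let $\tau^\circ:=\inf\{t\ge T:Y^\circ(t)-\eps t>1\}$ and
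\[
  \pi(T):=\begin{cases}\min\{1,\,qT(1+\eps_+T)^{-\gamma}\},&\eps T\ge-1/4,\\ 1,&\eps T<-1/4.\end{cases}
\]
By \eqref{onejump} with $y=1+\eps_+T$,
\be\label{pi}
   \P(\tau^\circ<2T)+\P(T\le\tau'<2T)\le C\pi(T).
\ee

{\bf Removing $k$ sessions.} Let $N_t$ be the number of sessions with $s<0$ and $s+u>t$. It is Poisson with mean $G(t)$. A given set of $k$ sessions is counted in $N_\tau$ if and only if it covers, in the same sense, the interval $[0,\tau']$ computed from the remaining sessions. In that case the two passage times coincide. Hence the multivariate Mecke formula \cite{LP} gives
\[
  \E\Big[\binom{N_\tau}{k};\,T\le\tau<2T\Big]=\frac1{k!}\,\E\big[G(\tau')^k;\,T\le\tau'<2T\big].
\]
Since $N_\tau\le N_T$ here, the left side equals $\P(N_\tau\ge k,\,T\le\tau<2T)+O(G(T)^{k+1})$.

Next consider the event $\Omega_T\cap\{N_\tau<k,\,T\le\tau<2T\}$. On it we have $Y^\dag(\tau)\ge k\tau-2\eta T$. So there are exactly $k$ long sessions, each with $\ell_\tau\ge\tau-2\eta T\ge T/2$. Also $Y(t)-ct\le Y^\circ(t)-\eps t$ on $[0,2T]$, whence $\tau^\circ\le\tau$. There are two possibilities.
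\begin{itemize}
\item One of these sessions starts in $[0,2\eta T]$.
\item All of them start before $0$, and the earliest of their ends $t'$ lies in $[\tau-2\eta T,\tau]$. Up to time $t'$ we have $Y^\circ(t)-\eps t=Y(t)-ct\le1$. Therefore $t'\in[\tau^\circ-2\eta T,\tau^\circ]$.
\end{itemize}
In both cases $k$ sessions with $u\ge T/2$ meet $[0,2T]$, and one of them has an endpoint in a set of length $4\eta T$ determined by $Y^\circ$. By independence and \eqref{pi}, the event has probability at most $C\eta\,G(T)^k\pi(T)$, with $C$ independent of $\eta$.

Summing over $T$ and using \eqref{Omega}, we obtain
\be\label{reduction}
  k!\,q^{-k}\,\P(M\le\tau<\infty)=E_M+O(\eta\Sigma)+O_\eta(qM^{-\alpha}),
\ee
where
\[
  E_M:=\E\big[(\tau')^{-k\alpha};M\le\tau'<\infty\big],\qquad\Sigma:=\sum_{j\ge0}2^{-jk\alpha}\pi(2^j).
\]

{\bf The law of $\tau'$.} We need three facts.

(i) If $\eps/q\to\rho\in\R$, then $\P(q\tau'<a)\to\P(\tau_\rho<a)$ for $a>0$. This follows from Lemma \ref{l:stable}, since the limit law there has no atoms.

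(ii) If $\eps/q\to-\infty$, then $|\eps|\tau'\to1$ in probability. Indeed, Lemma \ref{l:max} and \eqref{split} with $u_0=1$ show that $\sup_{t\le2/|\eps|}|Y(t)|\to0$ in probability.

(iii) If $t\to\infty$, $qt\to0$, and $\eps t$ has a limit in $[0,\infty)$, then
\[
   \P(\tau'<t)\sim\alpha q\int_0^t(1+\eps s)^{-\gamma}ds .
\]
To see this, fix small $u_0$ and $\delta$. Then $\P(\sup_{s\le t}|Y^\circ(s)|>\delta)\le Cqt\,u_0^{1-\alpha}\delta^{-2}$. Outside an event of probability $o(qt)$, at most one long session $(s,u)$ meets $[0,t]$, it lies inside $[0,t]$, and $u\le\sqrt t$. For such a session
\[
    \max_{r\le t}(Y^\dag(r)-\eps r)=(u-\eps s)_++o(1).
\]
Up to these errors, $\P(\tau'<t)$ lies between the two integrals $\int_0^tg(1\pm2\delta+\eps s)ds$. Let $u_0\to0$ and then $\delta\to0$.
\medskip

{\bf Conclusion.} Put $T_0:=1/(q+|\eps|)$. In each case below we first pass to the limit along the sequence, then let $M\to\infty$, and finally let $\eta\to0$. Recall that $\P(\tau<M)=O_M(q^{k+1})$ by \eqref{short}.

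(a) For $\rho=-\infty$, $\rho\in\R$ and $\rho=+\infty$, the sum $\Sigma$ has order $|\eps|^{k\alpha}$, $q^{k\alpha}$ and $q\eps^{k\alpha-1}$, respectively. In all three cases $q=o(\Sigma)$, and the terms of $\Sigma$ decay geometrically away from $2^j\asymp T_0$. By \eqref{pi}, only the range $\tau'\asymp T_0$ matters in $E_M$. Facts (ii), (i) and (iii) show that $E_M$ is equivalent to
\[
  |\eps|^{k\alpha},\qquad q^{k\alpha}\,\E\tau_\rho^{-k\alpha},\qquad\alpha q\eps^{k\alpha-1}\int_0^\infty s^{-k\alpha}(1+s)^{-\gamma}ds,
\]
respectively. Now use \eqref{reduction}.

(b) Here $\Sigma\asymp q\log T_0+\eps_-\gg q$. By (iii), $\P(\tau'<t)\sim\alpha qt$ whenever $1\ll t\ll T_0$. Integration by parts shows that the range $M\le\tau'\le T_0/M$ contributes $(\alpha+o(1))q\log T_0$ to $E_M$. The range $\tau'>T_0/M$ contributes $O_M(q)$ if $\eps_-=O(q)$, by \eqref{pi}. It contributes $(1+o(1))\eps_-$ if $\eps/q\to-\infty$, by (ii).

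(c) Here $\Sigma\asymp q+\eps_-^{k\alpha}$. By \eqref{pi} and (ii),
\[
   E_M=(1+o(1))\,\eps_-^{k\alpha}+O(qM^{1-k\alpha})+o(q).
\]
Taking $\eps=0$ shows that the numbers $K_M$ in \eqref{short} are bounded, so $K(k)<\infty$. It remains to add \eqref{short} and \eqref{reduction}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{t:saddle}}

{\bf The saddle point.} We use the variables $b=1/t$ and $z=\theta t$, and write
\[
  \Phi(b,z):=\Lambda(t,\theta)=z^2\int_0^1(1-s)e^{zs}G(s/b)\,ds,\qquad A:=G(1/b)e^z .
\]
The functions $\Phi,\Phi_z,\Phi_{zz}$ are integrals of $G(s/b)$ against $(1-s)$ times an increasing function of $s$. So small $s$ are uniformly negligible. By \eqref{reg}, uniformly in $z>0$ and $b=O(c)$,
\be\label{Phi}
\begin{gathered}
  \Phi\asymp\frac{Az^2}{(1+z)^2},\qquad\Phi_z\asymp\frac{Az}{1+z},\qquad\Phi_{zz}\asymp A,\qquad z\Phi_z\ge2\Phi,\\
  b\Phi_b\sim\alpha\Phi,\qquad b\Phi_{bz}\sim\alpha\Phi_z,\qquad b^2\Phi_{bb}\sim-\alpha(1-\alpha)\Phi .
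\end{gathered}
\ee
If $z\to\infty$, then also $\Phi\sim\Phi_z\sim A$.

We have $I=z(c+b)-\Phi(b,z)$, where $z=z(b)$ solves $\Phi_z=c+b$. Thus
\be\label{derivs}
  \frac{dz}{db}=\frac{1-\Phi_{bz}}{\Phi_{zz}},\qquad\frac{dI}{db}=z-\Phi_b,\qquad
  \frac{d^2I}{db^2}=\frac{(1-\Phi_{bz})^2}{\Phi_{zz}}-\Phi_{bb}>0 .
\ee
By \eqref{Phi}, $dI/db>0$ at $b=c$, while $I\to\infty$ as $b\to0$. So $I$ has a unique minimum point $b_*=1/t_*$ in $(0,c)$. From now on $z$ denotes $z(b_*)$, and $\Phi_*,I_*$ are the values at this point. By \eqref{Phi},
\[
  \Phi_*\asymp\frac{cz}{1+z},\qquad b_*\sim\frac{\alpha\Phi_*}{z}\asymp\frac c{1+z},\qquad
  \varsigma:=\theta_*\sigma_*\asymp z\sqrt A\asymp(1+z)\sqrt{\Phi_*}.
\]
If $z\le1$, then $\Phi_*\asymp c^{2-\alpha}/q$. If $z\ge1$, then $\Phi_*\asymp c$ and $e^z\asymp c/(qb_*^\alpha)$. The assumptions therefore imply
\[
   \Phi_*\to\infty,\qquad z=O(c^{3/10}),\qquad b_*\to\infty,\qquad z^2=o(\Phi_*).
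\]
Put $\Delta:=t_*/\sqrt{\Phi_*}$ and $J_*:=[t_*/2,2t_*]$.

By \eqref{Phi} and \eqref{derivs}, $|b\,dz/db|\le C\min(1,z(b))$. Hence $z(b)$, $A$, $\Phi$ and $\Phi_{zz}$ keep their orders of magnitude on $J_*$, and they change by factors $1+o(1)$ when $t/t_*\to1$. The same holds for $b^2\,d^2I/db^2\asymp\Phi_*$. Consequently $\Delta^2I''(t_*)\asymp1$ and
\be\label{quad}
\begin{aligned}
  I(t)-I_*&\ge(t-t_*)^2/(C\Delta^2),&&t\in J_*,\\
  I(t)-I_*&=I''(t_*)(t-t_*)^2/2+o(1),&&t-t_*=O(\Delta).
\end{aligned}
\ee

{\bf Remote times.} We claim that, for some $\delta>0$,
\be\label{remote}
   \P\big(Y(t)>1+ct\text{ for some }t\notin J_*\big)\le e^{-I_*-\delta\Phi_*}.
\ee
Note that $I_*\le2cz$. Let $M$ be a large constant. We apply Lemma \ref{l:max} in three ranges.

The times $t\le1/(Mc)$ contribute at most $\exp\{\Phi(Mc,z)-Mcz\}\le e^{-3cz}$, because $\Phi(Mc,z)\le CM^\alpha cz$.

Let $T_1:=e^{M(1+z)}t_*$ and $w:=e^{12z}-1$. Since $c/G(t_*)\ge z/C$, the block $[T,2T]$ with $T=2^jT_1$ contributes at most
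\[
  2\Big(1+\frac{c}{CG(T)}\Big)^{-c/4}\le2(1+2^{j\alpha}w)^{-c/4}\le2e^{-3cz}\,2^{-j\alpha cw/(4+4w)} .
\]
The sum over $j\ge0$ is $O(e^{-3cz})$.

Cover the other times outside $J_*$ by $O(\Phi_*^2)$ blocks $[t/(1+\frac1{cz}),\,t]$. Each contributes at most $e^{1-F(1/t)}$, where $F(b):=z(c+b)-\Phi(b,z)$. This function is convex, it has its minimum $I_*$ at $b_*$, and $F''\asymp\Phi_*/b_*^2$ on $[b_*/2,2b_*]$. So $F\ge I_*+\Phi_*/C$ outside that interval, and \eqref{remote} follows.
\medskip

{\bf Tilted measures.} For $t\in J_*$ let $z_t:=z(1/t)$ and
\[
   \theta_t:=z_t/t,\qquad\kappa_t:=\theta_t\ell_t,\qquad L_t:=\theta_tY(t)-\Lambda(t,\theta_t).
\]
Overflow at time $t$ means that $L_t>I(t)$. Under $d\P_t:=e^{L_t}d\P$, the measure $N$ is Poisson with intensity $\mu_t:=e^{\kappa_t}\mu$, and $\E_tL_t=I(t)$.

\begin{lem}\label{l:var}
We have $v(\Delta)\to\infty$. Let $s,s',t\in J_*$ be within $O(\Delta)$ of each other and $h:=s'-s>0$. Then, uniformly,
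\[
   \sup|\kappa_{s'}-\kappa_s|\le C\theta_*h=o(1),\qquad\int(\kappa_{s'}-\kappa_s)^2d\mu_t\asymp v(h).
\]
If $t/t_*\to1$, then $\asymp$ may be replaced by $\sim$.
\end{lem}

\begin{proof}
We may assume that $z$ is bounded or $z\to\infty$. We have $v(\Delta)\ge z^2(G(\Delta)+b_*)/\Phi_*$. For bounded $z$ this tends to infinity because $G(\Delta)\gg G(t_*)\asymp\Phi_*/z^2$. For $z\to\infty$ it does so because $z^2b_*\asymp z\Phi_*$. Since $v(h)/h^2$ is nonincreasing and $v$ is increasing, we get $h^2/\Delta^2=o(v(h))$ for $h=O(\Delta)$.

Write
\[
  \kappa_{s'}-\kappa_s=\theta_{s'}\,\omega+(z_{s'}-z_s)\,\ell_s/s,\qquad\omega:=\ell_{s'}-\ell_s-h\ell_s/s .
\]
As $|z_{s'}-z_s|\le C\min(1,z)h/t_*$ and $\theta_*\Delta=z/\sqrt{\Phi_*}\to0$, the uniform bound follows. In particular we may replace $\mu_t$ by $\mu_s$. The squared $L^2(\mu_s)$-norm of the second summand is $(z_{s'}-z_s)^2\Phi_{zz}\le Ch^2/\Delta^2=o(v(h))$. It remains to prove that
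\[
   \int\omega^2d\mu+\int\omega^2(e^{\kappa_s}-1)\,d\mu\sim\Var Y(h)+b_*h^2 .
\]
The first integral is equivalent to $\Var Y(h)$, since $\int(h\ell_s/s)^2d\mu\le Ch^2G(t_*)=o(\Var Y(h))$.

If $z$ is bounded, the second integral is $O(h^2G(t_*))$ by \eqref{Lt}. So is $b_*h^2$, and both are negligible.

Let $z\to\infty$, so that $G(s)e^{z_s}\sim c$ and $b_*\sim\alpha c/z$. Let $\chi$ indicate the sessions active at $s$. On $\{\kappa_s>0\}$ we have $\omega/h=\chi-\ell_s/s$, except for the sessions ending in $(s,s')$. Their mass under $(e^{\kappa_s}-1)\mu$ is
\[
  \int_0^s\theta_se^{\theta_su}\big(G(u)-G(u+h)\big)du\le Cc\,(ze^{-z/2}+h/s)=o(b_*).
\]
Finally, by \eqref{laws}, $\int(\chi-\ell_s/s)^2(e^{\kappa_s}-1)d\mu$ equals
\[
  \int_0^s(e^{\theta_su}-1)\Big[\Big(1-\frac us\Big)^2g(u)+\frac{u^2}{s^2}\big(g(u)+(s-u)f(u)\big)\Big]du
  \sim\frac{e^{z_s}g(s)}{\theta_s}\sim b_* .
\]
\end{proof}

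Define $h_0$ by $v(h_0)=1$, and put $\tv(y):=v(h_0|y|)$. Then $h_0=o(\Delta)$. In the original units, $\Var Y(h)\asymp\lambda\min(h^2,h^{2-\alpha})$ in case (M), and $\Var Y(h)\asymp\lambda h^{2-\alpha}$ in case (T). Therefore
\be\label{vscale}
   a^2\tv(y)\le\tv(ay)\le Ca^{2-\alpha}\tv(y),\qquad0\le a\le1.
\ee

\begin{lem}\label{l:block}
Let $J\subset J_*$ be an interval with $|J|\asymp\Delta$. Then, for all $a\in\R$,
\[
   \P\big(\max_JL>a\big)\le\frac{C|J|}{h_0\varsigma}\,e^{-a}.
\]
If ${\rm dist}(t_*,J)=O(\Delta)$ and $a=I_*+O(1)$, then
\[
   \P\big(\max_JL>a\big)\sim\frac{\HH(v)\,|J|}{\sqrt{2\pi}\,\varsigma}\,e^{-a}.
\]
Moreover, $\HH(v)\asymp1/h_0$.
\end{lem}

\begin{proof}
We use the likelihood ratio identity of Siegmund and Yakir \cite{SY}. For $t\in J$ let $\xi:=L_t-a$ and $W(y):=L_{t+h_0y}-L_t$, where $t+h_0y\in J$. Let $W^*:=\max W$. Inserting the factor $\int_Je^{L_t}dt\big/\int_Je^{L_s}ds=1$, we obtain
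\be\label{SY}
  \P\big(\max_JL>a\big)=\frac{e^{-a}}{h_0}\int_J\E_t\Xi\ dt,\qquad
  \Xi:=\frac{e^{-\xi}\,\ed{\xi+W^*>0}}{\int e^{W(y)}dy}\,.
\ee

\emph{Step 1: a pathwise bound.} Under $\P_t$ we have $W=\tW-D$, where $\tW(y)$ is the centered Poisson integral of $\kappa:=\kappa_{t+h_0y}-\kappa_t$ and $D(y):=\int(e^\kappa-1-\kappa)d\mu_t$. By Lemma \ref{l:var} and the Cauchy--Schwarz inequality,
\[
  D(y)\sim\tfrac12\E_t\tW(y)^2\asymp\tv(y),\qquad|D(y)-D(y')|^2\le C\big(\tv(y)+\tv(y')\big)\tv(y-y').
\]
Since $\theta_*^2h^2\le v(h)/b_*$, the same lemma bounds the cumulants of the increments of $\tW$. This gives $\E_t|\tW(y)-\tW(y')|^r\le C_r\tv(y-y')^{r/2}$ for all $r\ge2$. Consider the seminorm
\[
  Z:=\sup_y\frac{|\tW(y)|}{(1+\tv(y))^{3/4}}+\sup_{0<|y-y'|\le1}\frac{|\tW(y)-\tW(y')|}{(1+|y|)\,|y-y'|^{1/4}}\,.
\]
Apply Kolmogorov's chaining estimate and \eqref{vscale}, on the sets $|y|\le2^j$ for the first term and on intervals of length $2$ for the second. We get $\E_tZ^r\le C_r$ for all $r$.

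Since $W(y)\le Z(1+\tv(y))^{3/4}-\tv(y)/C$ and $W^*\ge0$, at a maximum point $y^*$ all of $W^*$, $\tv(y^*)$ and $|y^*|$ are at most $C(1+Z)^4$. Hence $W\ge W^*-1$ on an interval of length $(1+Z)^{-20}/C$, and
\be\label{Xi}
   \frac{e^{W^*}}{\int e^W}\le C(1+Z)^{20},\qquad\Xi\le\frac{C(1+Z)^{28}}{1+\xi^2}\,.
\ee

\emph{Step 2: anticoncentration.} Let $\varphi(w):=\E_te^{iw\xi}$. By \eqref{laws}, $\ell_t$ has an atom $G(t)$ at $t$ and a density at least $2g(t)\ge\alpha G(t)/t$. So
\[
  -\log|\varphi(w)|\ge A(1-\cos wz_t)+\alpha A\int_0^1(1-\cos wz_ts)\,e^{-z_t(1-s)}ds .
\]
For $|w|z_t\le\pi$ the first term is at least $\varsigma^2w^2/C$. For $|w|z_t\ge\pi$, integration over $1-s\le1/(1+z_t)$ shows that the second term is at least $A(1+z)^{-3}/C\ge A^{1/10}/C$. Here we used $z=O(c^{3/10})$ and $c\le CA$. Thus
\be\label{cf}
   |\varphi(w)|\le e^{-\varsigma^2w^2/C}+e^{-A^{1/10}/C},\qquad\text{while }\varsigma\le CA .
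\ee
Split $N$ into two independent Poisson measures of intensity $\mu_t/2$. Then $\xi=\xi_1+\xi_2$ and $Z\le Z_1+Z_2$, where the pairs $(\xi_i,Z_i)$ are independent and the $Z_i$ have bounded moments as in Step 1. The characteristic function of $\xi_i$ has modulus $|\varphi|^{1/2}$. By Esseen's concentration inequality and \eqref{cf}, $\xi_i$ falls in any unit interval with probability at most $C/\varsigma$. Conditioning on one half at a time, we get
\be\label{anti}
   \sup_{y}\ \E_t\big[(1+Z)^r;\ y\le\xi\le y+1\big]\le C_r/\varsigma .
\ee
Together with \eqref{SY} and \eqref{Xi}, this proves the first assertion.

\emph{Step 3: the limit.} By that bound it is enough to consider points $t$ with ${\rm dist}(t,\partial J)\gg h_0$. The functions $\sqrt{\tv}$ are subadditive, so by \eqref{vscale} we may assume that $\tv\to v_\infty$ locally uniformly. Let $W_\infty:=X-v_\infty/2$ be the corresponding Gaussian process.

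The jumps of $\xi/\varsigma$ and of $W(y)$ tend to zero uniformly. Also $\E_t\xi=O(1)$, and the variance of $\xi$ is equivalent to $\varsigma^2$. Taylor's formula applied to $I(t)=\int(\kappa_te^{\kappa_t}-e^{\kappa_t}+1)d\mu$ gives
\[
  {\rm Cov}_t(\xi,W(y))=I(t+h_0y)-I(t)+O\big((1+z)\tv(y)\big)=o(\varsigma).
\]
By Lemma \ref{l:var}, $(\xi/\varsigma,W)$ converges in finite dimensional distributions to a pair consisting of a standard normal variable and an independent copy of $W_\infty$.

To make this local in $\xi$ we follow Stone \cite{St}. Let $\langle W\rangle$ be a fixed finite linear combination of values of $W$. The inequality $1-\cos(u+u')\ge(1-\cos u)/2-u'^2/2$ gives $|\E_te^{iw\xi+i\langle W\rangle}|\le C|\varphi(w)|^{1/2}$. Fourier inversion and \eqref{cf} now show that
\[
   \sqrt{2\pi}\,\varsigma\ \E_t\big[F(\xi)e^{i\langle W\rangle}\big]\to\int F(u)\,du\cdot\E e^{i\langle W_\infty\rangle}
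\]
for every continuous integrable $F$ with compactly supported Fourier transform. Tightness is supplied by \eqref{anti}. Hence the measures $\sqrt{2\pi}\,\varsigma\,\P_t(\xi\in du,W\in\cdot)$ converge, for $u$ in bounded intervals, to the product of Lebesgue measure and the law of $W_\infty$. The topology on paths is that of locally uniform convergence.

By \eqref{Xi} and \eqref{anti}, the set where $|\xi|>M$ or $Z>M$ contributes $O(1/M)$ to $\varsigma\,\E_t\Xi$. On $\{Z\le M\}$ the quantities $W^*$ and $\int e^W$ are uniformly approximated by their restrictions to a bounded range of $y$. Therefore
\[
  \sqrt{2\pi}\,\varsigma\,\E_t\Xi\to\E\int_{-W_\infty^*}^\infty\frac{e^{-u}\,du}{\int e^{W_\infty}}=\HH(v_\infty)\in(0,\infty).
\]
Step 1 applies also to the Gaussian processes with variances $\tv$. It yields $h_0\HH(v)=\HH(\tv)\to\HH(v_\infty)$. It remains to use \eqref{SY}.
\end{proof}

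{\bf Summation.} Let $J:=[t_*-M\Delta,t_*+M\Delta]$. Cover $J_*\setminus J$ by blocks of length $\Delta$. By \eqref{remote}, \eqref{quad} and Lemma \ref{l:block}, the probability of overflow outside $J$ is at most $\delta_M\,e^{-I_*}\Delta/(h_0\varsigma)$, where $\delta_M\to0$ as $M\to\infty$.

Split $J$ into a fixed number of equal intervals $J_i$. By Lemma \ref{l:block},
\[
    \sum_i\P\big(\max_{J_i}L>I_*\big)\sim\P\big(\max_JL>I_*\big).
\]
So the pairwise intersections of these events are negligible. Since $I\ge I_*$, the same is true for the events of overflow on the $J_i$. The probability of overflow on $J_i$ lies between the values given by Lemma \ref{l:block} for $a=\max_{J_i}I$ and $a=\min_{J_i}I$. Refining the partition, letting $M\to\infty$ and using \eqref{quad}, we obtain
\[
   \psi\sim\frac{\HH(v)\,e^{-I_*}}{\sqrt{2\pi}\,\varsigma}\int_\R e^{-I''(t_*)h^2/2}\,dh,
\]
which is the assertion of the theorem.
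\hfill$\Box$

\subsection{Proof of Theorem \ref{t:lattice}}

In this proof $m:=\lfloor c\rfloor$, $b:=n-c$, $\beta:=1/t$ and $z:=\theta t$. All estimates are uniform in $n$. Put
\[
    \Psi_n(\beta,z):=n\log\Phi(\beta,z)-z(c+\beta).
\]
By \eqref{Phi} this function is concave in $\beta\le c$.
\medskip

{\bf The saddle points.} We have $e^{-z}\Phi=z^2\int_0^1re^{-zr}G((1-r)t)\,dr$. The same formula holds for $e^{-z}\beta\Phi_\beta$, with $ug(u)$ in place of $G(u)$. Both functions change by $O(rG(t))$ between $t$ and $(1-r)t$ for $r\le1/2$. Hence, as $z\to\infty$,
\be\label{logPhi}
\begin{gathered}
  \log\Phi=z+\log G(t)+O(z^{-1}),\qquad\partial_z\log\Phi=1+O(z^{-2}),\\
  \partial_z^2\log\Phi=O(z^{-3}),\qquad\beta\partial_\beta\log\Phi\to\alpha,\qquad\beta\partial_\beta\partial_z\log\Phi=O(z^{-2}).
\end{gathered}
\ee
Equations \eqref{saddle_n} say that $\nabla\Psi_n=0$, that is,
\[
   \beta=n\partial_z\log\Phi-c=b+O(n/z^2),\qquad z=n\partial_\beta\log\Phi\sim\alpha n/\beta .
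\]
For $b\le c^{3/4}$ the right sides map the rectangle $[b/2,2b]\times[\alpha n/(4b),4\alpha n/b]$ into itself. By Brouwer's theorem there is a solution $(\beta_n,z_n)$. Every solution in this rectangle satisfies
\[
   z_n\sim\alpha n/b\ge\alpha c^{1/4},\qquad\theta_n\sim\alpha n,\qquad D_n:=bt_n-1=O(1/z_n).
\]
Put $\Psi_n^*:=\Psi_n(\beta_n,z_n)$ and $U_n:=e^{\Psi_n^*}/n!$. By \eqref{logPhi},
\be\label{Psistar}
    \Psi_n^*=n\log G(t_n)+O(b).
\ee
The right side of \eqref{lattice} is $\sum p(b)U_n$. Its term with $n=m+2$ is at least $(q/(Cc))^{c+2}$. Since $c\log c=o(c^{3/4}\log(1/q))$, any quantity of order $O(q^{c+c^{3/4}/4})$ is negligible.
\medskip

{\bf Reduction to peaks.} Let $T:=q^{-1/10}$ and $u_0:=c^{-3}$. Apply Lemma \ref{l:max} on the blocks $[t,(1+\alpha/20)t]$, $t\ge T$. This gives
\[
   \P\big(Y(t)>ct\text{ for some }t\ge T\big)\le C\,(Cq^{1+\alpha/10})^{c/(1+\alpha/20)} .
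\]
By the same lemma and \eqref{split}, $\P(\sup_{t\le T}|Y^\circ(t)|>4c^{-2})\le q^{2c}$. Both bounds are negligible.

Let $y=1\pm4c^{-2}$. Call $t\in(0,T)$ a \emph{peak of order $n$} if a long session ends at $t$, exactly $m$ other long sessions are active at $t$, exactly $n$ long sessions meet $[0,t]$, and $Y^\dag(t)-ct>y$. Outside the two negligible events, a peak with the larger $y$ implies overflow. Conversely, overflow implies a peak with the smaller $y$: take the first maximum point of the piecewise linear function $Y^\dag(t)-ct$ on $[0,T]$.

Call $d:=t-\ell_t$ the \emph{deficit} of a session. Let $\rho_0,\rho_1,\rho_2$ be the intensities of deficits of the long sessions that end at $t$ (per unit time), end in $(0,t)$, and are active at $t$. For $d<t-u_0$ we have, as in \eqref{laws},
\[
\begin{gathered}
  \rho_0=g(t)\delta_0+f(t-d)\,{\rm d}d,\qquad\rho_1=\big(g(t-d)+d\,f(t-d)\big)\,{\rm d}d,\\
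  \rho_2=G(t)\delta_0+g(t-d)\,{\rm d}d .
\end{gathered}
\]
Put $j:=n-m-1$ and $D:=d_1+\dots+d_n$. By the Mecke formula, the mean number of peaks of order $n$ is at most $\int_0^Tr_n(t)dt$, where
\[
   r_n(t):=\frac1{j!\,m!}\,\big(\rho_0\otimes\rho_1^{\otimes j}\otimes\rho_2^{\otimes m}\big)\{D<bt-y\}.
\]
With $a_i:=\int e^{-\theta d}\rho_i({\rm d}d)$ we have, for every $\theta\ge0$,
\be\label{chern}
   r_n(t)\le e^{\theta(bt-y)}\,\frac{a_0\,a_1^ja_2^m}{j!\,m!}\le e^{\theta(bt-y)}\,\frac{a_0(a_1+a_2)^{n-1}}{(n-1)!}\,.
\ee
The total mass of $\rho_0$ is at most $c^Cq$, and that of $\rho_1+\rho_2$ is at most $c^Cq(1+t)$.

For $b>c^{3/4}$ take $z=4\log_+t$. Then $a_i\le c^Cq$, so $r_n(t)\le(c^Cq)^cq^{b/2}$ for $t\le T$. These orders $n$ together make a negligible contribution. From now on $b\le c^{3/4}$. Note that $r_n(t)=0$ for $t\le t_n/2$.
\medskip

{\bf Localization.} Let $t\ge t_n/2$ and $z\ge c^{1/5}+16\log_+t$. By the mass bounds above, deficits $d\ge t/4$ contribute only a fraction $O(e^{-z/10})$ to each $a_i$. Moreover,
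\[
   a_0\sim g(t),\qquad a_1+a_2=e^{-z}\Lambda(t,\theta)\big(1+O(e^{-z/10})\big)\sim G(t).
\]
If in addition $\theta=O(c)$, then \eqref{chern} gives
\be\label{chern2}
    r_n(t)\le\frac{Cn}{t}\ \frac{e^{\Psi_n(\beta,z)}}{n!}\,.
\ee
For $t\ge2t_n$ take $z=c^{1/5}+16\log_+t$. By \eqref{logPhi}, \eqref{Psistar} and $b\log_+t_n=O(1)$,
\[
   \Psi_n(\beta,z)\le n\log G(t)+O(n/z)+zb\le\Psi_n^*-\tfrac12\alpha n\log(t/t_n).
\]
For $t_n/2\le t\le2t_n$ take $z=z_n\big(1\pm\frac1{2\sqrt{1+b}}\big)$, with the sign of $\beta-\beta_n$. By \eqref{logPhi}, $\Psi_n(\beta_n,z)\le\Psi_n^*+C$ and $\partial_\beta\Psi_n(\beta_n,z)\sim-(z-z_n)$. Concavity in $\beta$ gives
\[
   \Psi_n(\beta,z)\le\Psi_n^*+C-\frac{n\,|t-t_n|}{C\,t_n\sqrt{1+b}}\,.
\]
Insert these bounds in \eqref{chern2} and recall that $p(b)\asymp(1+b)^{-1/2}$. With an error $o(p(b)U_n)$ we may restrict $\int r_n(t)\,dt$ to the window
\[
   |t-t_n|\le w:=c^{1/100}\,t_n\sqrt{1+b}\,/n,\qquad\text{for which }\ nw^2/t_n^2\to0 .
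\]
We may also restrict all deficits to $d<t_n/3$, since the remaining configurations gain a factor $O(ne^{-z/10})$ in \eqref{chern2}. Let $\bar r_n$ denote the integral with both restrictions.
\medskip

{\bf The main term.} From here on $\theta=\theta_n$, the $\rho_i$ are restricted to $d<t_n/3$, and the $a_i$ are evaluated at $t=t_n$. Up to relative errors exponentially small in $z_n$,
\be\label{three}
   \frac{na_1}{a_1+a_2}=b,\qquad-\frac{n\,\partial_\theta(a_1+a_2)}{a_1+a_2}=D_n,\qquad\partial_t(a_1+a_2)=-\theta a_1 .
\ee
The first two relations are \eqref{saddle_n}, combined with \eqref{Lt}. The third is an integration by parts in $d$. Since $n=O(z_n^4)$, these errors play no role below.

Under a new measure $\hat\P$, let $d_1,\dots,d_n$ be independent with laws $e^{-\theta d}\rho_i/a_i$ at $t=t_n$: one of type $0$, $j$ of type $1$, and $m$ of type $2$. Every $\theta d_i$ has bounded second moment. For type $2$ this moment is $O(1/z_n)$. Since $|j-b|\le1$ and $|m-c|\le1$, we get from \eqref{three}
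\be\label{D}
    \hat\E\,\theta^2(D-D_n)^2\le C(1+b).
\ee
Let $\Pi_t$ be the density of the product measure in $r_n(t)$ with respect to the one in $r_n(t_n)$. By the smoothness of $f$, uniformly in the window,
\[
   \log\Pi_t=-S\,(t-t_n)+O(nw^2/t_n^2),
\]
where $S$ is a sum of $n$ independent variables bounded by $C/t_n$. By \eqref{three}, $\hat\E S=\theta b+O(1/t_n)$. Hoeffding's inequality gives $\hat\E e^{w|S-\theta b|}\to1$. Hence $\Pi_t=e^{-\theta b(t-t_n)}\Theta_t$, where $\hat\E\sup_t|\Theta_t-1|\to0$. Now
\[
  \bar r_n=\frac{a_0a_1^ja_2^m}{j!\,m!}\,e^{\theta D_n}\
  \hat\E\int_{t_n-w}^{t_n+w}e^{\theta(D-D_n)-\theta b(t-t_n)}\,\ed{D-D_n<b(t-t_n)+1-y}\,\Theta_t\,dt .
\]
Since $\theta|1-y|\to0$, the inner integral without $\Theta_t$ never exceeds $(1+o(1))/(\theta b)$. It is equivalent to $1/(\theta b)$ on the event $|D-D_n|\le bw/2$. This event has probability tending to one by \eqref{D}, because $\theta bw\asymp c^{1/100}\sqrt{1+b}$. Therefore
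\[
  \bar r_n\sim\frac{e^{\theta D_n}(a_1+a_2)^n}{n!}\cdot\frac{na_0}{(a_1+a_2)\theta b}\cdot
  \binom{n-1}{j}\Big(\frac bn\Big)^j\Big(\frac cn\Big)^m .
\]
The first factor is equivalent to $U_n$, and the second tends to $1$. By Stirling's formula the third is equivalent to $e^{-b}b^j/j!$, which equals $p(b)$ because $j=\lceil b\rceil-1$. Thus
\[
    \bar r_n\sim p(b)\,U_n .
\]
This proves the upper bound in \eqref{lattice}.
\medskip

{\bf Lower bound.} The inequality $t_n>T/2$ is possible only for $n=m+1$, and then $U_n$ is negligible by \eqref{Psistar}. For the other $n$, consider the event that exactly $n$ long sessions meet $[0,T]$ and that they form a peak $t$ counted in $\bar r_n$. These sessions all contain the point $t/2$. So the number of active ones first increases and then decreases, and the peak is unique. The long sessions meeting $[0,T]$ have total mass $o(1)$. Hence the event has probability $(1+o(1))\bar r_n$. These events are disjoint for different $n$, and \eqref{lattice} follows.
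\medskip

{\bf The explicit form.} At $t=t_n$, both $a_1$ and $a_2-G(t_n)$ equal $\theta^{-1}g(t_n)(1+O(1/z_n))$. With the first relation in \eqref{three} this gives
\[
   n\log(a_1+a_2)=n\log G(t_n)+2b+O(b^2/n),\qquad\frac{ng(t_n)}{G(t_n)}=\theta b\big(1+O(1/z_n)\big).
\]
Taylor's formula gives $n\log G(t_n)=n\log G(1/b)-\theta D_n+O(b^2/n)$. Hence
\[
    \Psi_n^*=n\log G(1/b)+2b+O(b^2/n).
\]
So corresponding terms of \eqref{lattice} and \eqref{explicit} differ by a factor $e^{O(b^2/n)}$. The ratio of consecutive terms in \eqref{explicit} is at most $Cqe^{n/b}$. This is at most $C\sqrt q$ for $b\ge b_1:=4c/\log(1/q)$. If $\log(1/q)\gg\sqrt c$, then $b_1=o(\sqrt c)$. Both sums are then equivalent to their parts with $b\le b_1+1$, where $b^2/n\to0$. This proves \eqref{explicit}.
\hfill$\Box$

\end{document}
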